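# Pricing Social Goods at Half the Median

Claude

*Autonomous unpublished manuscript*

**Abstract.** A social good benefits people who did not pay for it, so a potential buyer may wait for someone else to purchase it. Eden, Ezra and Feldman showed that a seller of such a good can still compute nearly optimal prices. For public goods and independent regular values, they obtain approximation ratios of 5.83 in simultaneous sales, 4 in sequential sales, and $4e$ with non-discriminatory prices. Their proofs use Myerson's auction, the ex-ante relaxation, the prophet inequality and the $e$-approximation theorem for anonymous pricing. We give one elementary proof of all three results, with ratio 4 in each. If $m$ is the median of the highest value, then no pricing earns more than $m$, and the single price $m/2$ earns at least $m/4$. The same two bounds shorten the proofs for status-based and availability-based externalities.

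## 1 Introduction

When one household buys a ladder, its neighbors can borrow it, and have less reason to buy their own. A seller of such a good faces agents whose willingness to pay depends on what they expect the others to do.

We study the model of Eden, Ezra and Feldman [5]. A good in unlimited supply is offered to $n$ agents. Agent $i$ has a private value $v_i\ge 0$, drawn independently from a known distribution $F_i$, which is regular unless we say otherwise. If she buys at price $p_i$, her utility is $v_i-p_i$. If she declines and the final set of buyers is $S$, her utility is $v_i\,x_i(S)$, where $x_i(S)\in[0,1]$ and $x_i(\emptyset)=0$. Three forms of $x_i$ are considered. For nonempty $S\not\ni i$, they are as follows.

- **(a) Full externalities** (public goods): $x_i(S)=1$.
- **(b) Status-based externalities:** $x_i(S)=w_i$, for a given $w_i\in[0,1]$.
- **(c) Availability-based externalities:** $x_i(S)=w(|S|)$, for a non-decreasing function $w$ with $w(0)=0$.

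The seller posts prices, simultaneously or sequentially, and wishes to maximize her expected revenue. Prices are *non-discriminatory* if they are all equal.

### 1.1 Our contribution

We give a short proof of the main theorem of [5], which concerns full externalities, and then apply it to the other two models (see Table 1).

**(a) Full externalities.**

**Theorem (informal):** Offering every agent half the median of $\max_i v_i$ gives a 4-approximation to the optimal pricing scheme. This holds in every equilibrium of the simultaneous sale and for every arrival order in the sequential sale.

The proof in [5] bounds the optimal revenue by that of Myerson's auction for one private good [8], and then builds three pricing schemes. The simultaneous scheme starts from a solution of the ex-ante relaxation. The sequential scheme starts from the prophet inequality for virtual values. The non-discriminatory scheme starts from the main theorem of Alaei et al. [1].

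Our new step is to bound the optimal revenue by the median itself (Lemma 3.2). This needs only the concavity of each revenue curve and the inequality $1+\sum_i a_i\le\prod_i(1+a_i)$ for $a_i\ge0$. It then suffices to show that somebody buys with probability at least $1/2$, and no result on private-good auctions is needed.

**(b) Status-based externalities.**

**Theorem (informal):** One of two explicit non-adaptive price vectors gives a 5-approximation in both sale models.

**(c) Availability-based externalities.**

**Theorem (informal):** In sequential sales, a $(5+\lceil\log_2 n\rceil)$-approximation to the optimal adaptive pricing can be computed in polynomial time.

Our benchmark here may depend on the identities of earlier buyers, whereas the one in [5] depends only on their number.

**Irregular distributions.** With discriminatory prices, the ratios 4 and 5 also hold without regularity.

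| Externalities | Sale | Ratio in [5] | This paper |
|---|---|---|---|
| Full | simultaneous | 5.83 (4 if i.i.d.) | 4 (Thm. 3.1) |
| Full | sequential | 4, known order | 4, any order (Thm. 3.1) |
| Full, non-discriminatory | both | $4e$ (4 if i.i.d.) | 4 (Thm. 3.1) |
| Status-based | simultaneous / sequential | 6.83 / 6 | 5 (Thm. 4.2) |
| Availability-based | sequential | $O(\log n)$ | $5+\lceil\log_2 n\rceil$ (Thm. 5.1) |
| Full, irregular | simultaneous / sequential | 11.66 / 8 | 4 (Thm. A.1) |
| Status-based, irregular | simultaneous / sequential | $O(1)$ / 10 | 5 (Thm. A.1) |

*Table 1: Approximation ratios. We do not revisit the lower bounds and hardness results of [5].*

### 1.2 Related work

Feldman, Kempe, Lucier and Paes Leme [6] gave a constant approximation for simultaneous sales of a public good to i.i.d. agents. Eden, Ezra and Feldman [5] extended it to the settings above, and we know of no later simplification of their proofs.

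Several of our steps come from these two papers, and we reprove each of them. The revenue formula (3) is from [6] for simultaneous sales and from [5] for sequential sales. Lemma 3.3 is the price-halving argument of [5, Theorem 3.7], applied at the price where its two cases merge. The split of revenue into public and private parts, the private prices in Section 4, and the dyadic grouping and conversion of thresholds into prices in Section 5 also follow [5].

The median of the maximum is the threshold in Samuel-Cahn's proof of the prophet inequality [9]. It is applied to virtual values in [5], while we apply it to values. For a single agent, Lemma 3.2 is the familiar fact that the median of a regular distribution is at least its monopoly revenue; see [4] for this style of argument. Our concavity estimate is the comparison with a triangular revenue curve that opens the analysis of Alaei et al. [1], where a similar product over agents appears. We need none of their subsequent optimization. Jin et al. [7] improved the ratio of anonymous pricing against Myerson's auction from $e$ to about 2.62. Substituting this into [5] gives a ratio of about 10.5.

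### 1.3 Organization

Section 2 describes the equilibria, and Section 3 contains the whole proof of the main theorem. Sections 4 and 5 treat status-based and availability-based externalities. Appendix A removes regularity.

## 2 Models and preliminaries

All distributions are atomless. A distribution $F$ with positive density $f$ on an interval is *regular* if $\phi(v)=v-(1-F(v))/f(v)$ is non-decreasing. Its *revenue curve* $R(q)=qF^{-1}(1-q)$ has derivative $\phi(F^{-1}(1-q))$, so regularity says that $R$ is concave [2].

As in [5], solving a monotone equation in one variable and optimizing a price for one agent count as elementary operations. The main theorem needs only the former, and the remark after its proof addresses finite precision.

**Simultaneous sales model.** The seller posts a price for each agent, and the agents decide without observing one another. A Bayes–Nash equilibrium exists [5, 6], but it need not be unique. The benchmark $\mathrm{OPT}$ is the supremum of the revenue over all prices and all their equilibria. Our guarantees hold in *every* equilibrium of our prices.

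**Sequential sales model.** The agents are numbered in order of arrival. Agent $i$ observes the *history* $h$, which is the set of earlier buyers, and is offered a price $p_i(h)$. The agents play the subgame perfect equilibrium. The benchmark $\mathrm{OPT}$ is the supremum of the revenue over all such adaptive prices.

**Thresholds.** To treat both models at once, say that in a simultaneous sale every agent sees the history $\emptyset$. Fix prices and an equilibrium, and let
$$d_i(h)=\mathbb E\big[\,1-x_i(S)\ \big|\ i\text{ sees }h\text{ and declines}\,\big].$$
By independence, $d_i(h)$ does not depend on $v_i$. Buying changes agent $i$'s expected utility by $v_id_i(h)-p_i(h)$, so she buys when $v_i$ reaches the threshold
$$T_i(h)=p_i(h)/d_i(h).\tag{1}$$
Following [5], a zero denominator gives $T_i(h)=\infty$. An infinite threshold contributes zero to every revenue sum.

Write $T_i=T_i(\emptyset)$ and $\mathbf T=(T_1,\dots,T_n)$. In both models, nobody buys with probability
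$$Q=\prod_j F_j(T_j).$$
If agent $i$ sees $\emptyset$ and declines, then nobody buys with probability
$$z_i=\prod_{j\ne i}F_j(T_j)\ \ \text{(simultaneous)},\qquad z_i=\prod_{j>i}F_j(T_j)\ \ \text{(sequential)}.$$
Since $x_i(\emptyset)=0$, we have
$$d_i(\emptyset)\ge z_i\ge Q.\tag{2}$$

## 3 Pricing goods with full externalities

Let $m>0$ be the median of $\max_i v_i$, so that
$$\prod_i F_i(m)=\tfrac12 .$$

**Theorem 3.1.** *For full externalities and independent regular values, the non-discriminatory price $m/2$ earns at least $\mathrm{OPT}/4$. This holds in every equilibrium of the simultaneous sale, and for every arrival order in the sequential sale.*

### 3.1 Equilibrium revenue

With full externalities, $d_i(\emptyset)=z_i$ and $d_i(h)=0$ for $h\neq\emptyset$. By (1), agent $i$ buys only at the empty history, and then pays $z_iT_i$. She sees this history with probability $1$ in a simultaneous sale, and with probability $\prod_{j<i}F_j(T_j)$ in a sequential sale. In both cases the revenue is
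$$\Phi(\mathbf T):=\sum_i T_i\,\big(1-F_i(T_i)\big)\prod_{j\ne i}F_j(T_j).\tag{3}$$

**Lemma 3.2.** *For every threshold vector $\mathbf T$, we have $\Phi(\mathbf T)\le m$.*

**Proof.** Let $L=\{i:T_i<m\}$. We first show that
$$\sum_{i\notin L}T_i\big(1-F_i(T_i)\big)\le m.\tag{4}$$
Put $q_i=1-F_i(m)\le 1/2$ and $s_i=1-F_i(T_i)$. Consider $i\notin L$ with $s_i>0$, so that $s_i\le q_i$. The revenue curve $R_i$ is concave and $R_i(1)\ge0$, hence
$$mq_i=R_i(q_i)\ \ge\ \frac{1-q_i}{1-s_i}\,R_i(s_i)\ \ge\ (1-q_i)\,T_is_i .$$
Dividing by $1-q_i$ and summing gives (4):
$$\sum_{i\notin L}T_is_i\ \le\ m\sum_i\frac{q_i}{1-q_i}\ \le\ m\left(\prod_i\Big(1+\frac{q_i}{1-q_i}\Big)-1\right)=m\left(\frac1{\prod_iF_i(m)}-1\right)=m.$$

Now $\Phi(\mathbf T)=\sum_iT_i\Pr[E_i]$, where $E_i$ is the event that $i$ is the only agent whose value reaches her threshold. Let $\alpha=\prod_{j\in L}F_j(T_j)$ be the probability that no agent in $L$ reaches hers. The events $E_i$ are disjoint, so $\sum_{i\in L}\Pr[E_i]\le1-\alpha$. For $i\notin L$, independence gives $\Pr[E_i]\le\alpha s_i$. Therefore
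$$\Phi(\mathbf T)\ \le\ (1-\alpha)\,m+\alpha\sum_{i\notin L}T_is_i\ \overset{(4)}{\le}\ m.\qquad\blacksquare$$

### 3.2 A near optimal non-discriminatory price

The next lemma holds for arbitrary externality functions.

**Lemma 3.3.** *Suppose that every agent is offered the same price $p\in(0,m/2]$. Then, in either sale model, every equilibrium has revenue at least $p/2$.*

**Proof.** Suppose $Q>1/2$. By (1) and (2), $T_i\le p/Q<m$ for every $i$. Then $Q=\prod_iF_i(T_i)\le\prod_iF_i(m)=1/2$, a contradiction. So with probability at least $1/2$ somebody buys, and pays $p$. $\blacksquare$

**Proof of Theorem 3.1.** By (3) and Lemma 3.2, $\mathrm{OPT}\le m$. By Lemma 3.3, the price $m/2$ earns at least $m/4$. $\blacksquare$

**Remark (finite precision).** Let $b$ be the largest median of the $F_i$. Then $b\le m$, since $F_i(m)\ge1/2$ for all $i$. By the union bound, some agent has $q_i\ge1/(2n)$. For this agent, concavity gives $b\ge 2R_i(1/2)\ge R_i(q_i)=mq_i$, so $m\le 2nb$. Thus $O(\log(n/\epsilon))$ bisection steps, each evaluating every $F_i$ once, find $m'\in[m/(1+\epsilon),m]$. By Lemma 3.3, the price $m'/2$ gives a $4(1+\epsilon)$-approximation.

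## 4 Pricing goods with status-based externalities

From here on we assume, as [5] does for monopoly prices, that the single-agent maxima we write are attained. This holds, for example, when the values have finite means. Otherwise, near-maximizers give the same ratios up to a factor $1+\epsilon$.

We first separate the public part of the revenue from the rest. Let $h_i$ be the random history that agent $i$ sees. It is independent of $v_i$.

**Lemma 4.1.** *Let $b_i(h)\ge0$ satisfy $1-x_i(S)\le b_i(h)$ for every nonempty $S\supseteq h$ with $i\notin S$. Then, in either sale model, the revenue of any equilibrium is at most*
$$\Phi(\mathbf T)+\mathbb E\Big[\sum_{i\text{ buys}}b_i(h_i)\,T_i(h_i)\Big].$$

**Proof.** Split the expectation defining $d_i(h)$ according to whether $S$ is empty. This gives $d_i(h)\le z_i\mathbf 1[h=\emptyset]+b_i(h)$. By (1), a buyer pays $d_i(h_i)T_i(h_i)$. The terms containing $z_i$ have total expectation $\Phi(\mathbf T)$, exactly as in (3). $\blacksquare$

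Let $\rho_i$ maximize $t(1-F_i(t))$, let $r_i$ be the maximum, and put $W=\sum_i(1-w_i)r_i$. The *private prices* offer $(1-w_i)\rho_i$ to each agent with $w_i<1$, and $\infty$ to the others.

**Theorem 4.2.** *For status-based externalities, post the private prices if $W\ge m/4$, and the price $m/2$ otherwise. In either sale model, every equilibrium earns at least $\mathrm{OPT}/5$.*

**Proof.** Conditioning on $h_i$ shows that $\mathbb E\big[T_i(h_i)\mathbf 1[i\text{ buys}]\big]\le r_i$. Lemma 4.1 with $b_i(h)=1-w_i$, together with Lemma 3.2, gives
$$\mathrm{OPT}\le m+W\le5\max\{m/4,\,W\}.$$
The price $m/2$ earns at least $m/4$ by Lemma 3.3. Under the private prices, an agent with $w_i<1$ has $d_i(h)\ge1-w_i$, and so $T_i(h)\le\rho_i$ at every history. She therefore pays at least $(1-w_i)r_i$ in expectation, and the revenue is at least $W$. $\blacksquare$

## 5 Pricing goods with availability-based externalities

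In this section the sale is sequential and $n\ge2$.

**Theorem 5.1.** *For availability-based externalities, prices that earn at least $\mathrm{OPT}/(5+\lceil\log_2n\rceil)$ can be computed in polynomial time. Each price depends only on the agent and the number of earlier buyers.*

Let $V_k$ be the optimal revenue from selling at most $k$ copies of a good *without* externalities, by adaptive posted prices in the given order. By backward induction, $V_k=U_1^0$, where $U_{n+1}^j=U_i^k=0$ and
$$U_i^j=\max_{t\in[0,\infty]}\Big\{\big(1-F_i(t)\big)\big(t+U_{i+1}^{j+1}\big)+F_i(t)\,U_{i+1}^j\Big\}\qquad(j<k).\tag{5}$$
Define $B=\max_{1\le k<n}(1-w(k))V_k$.

**Lemma 5.2.** $\mathrm{OPT}\le m+(1+\lceil\log_2n\rceil)B$.

**Proof.** Fix any adaptive prices. Let $Y_\ell$ be the threshold of the $\ell$-th buyer when she buys, or $0$ if there are fewer than $\ell$ buyers. Apply Lemma 4.1 with $b_i(h)=1-w(\max\{1,|h|\})$. By Lemma 3.2 and the monotonicity of $w$, the revenue is at most
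$$m+(1-w(1))\,\mathbb E[Y_1]+\sum_{k=1,2,4,\ldots;\ k<n}(1-w(k))\,\mathbb E[Y_{k+1}+\dots+Y_{2k}].$$
Condition on the play up to and including the $k$-th purchase. The remaining values are still independent, with their original distributions. Viewing thresholds as prices, $Y_{k+1}+\dots+Y_{2k}$ is then the revenue of an adaptive sale of at most $k$ private copies to the remaining agents. Its expectation is therefore at most $V_k$. Likewise, $\mathbb E[Y_1]\le V_1$. So each of the $1+\lceil\log_2n\rceil$ terms after $m$ is at most $B$. $\blacksquare$

**Lemma 5.3.** *If $B>0$, then prices that earn at least $B$, and depend only on the agent and the number of earlier buyers, can be computed in polynomial time.*

**Proof.** Let $k$ attain $B$. Let $t_i^j$ be the maximizers in (5), and set $t_i^j=\infty$ for $j\ge k$. Let $D_i^j$ be the expectation of $1-w(|S|)$ when $j\le k$ copies are sold before agent $i$, and agents $i,\dots,n$ use the thresholds $t$. These numbers are computed from $D_{n+1}^j=1-w(j)$, $D_i^k=1-w(k)$ and
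$$D_i^j=F_i(t_i^j)\,D_{i+1}^j+\big(1-F_i(t_i^j)\big)D_{i+1}^{j+1}\qquad(j<k).$$
At most $k$ copies are sold, so $D_i^j\ge1-w(k)>0$.

After $j$ purchases, offer agent $i$ the price $t_i^jD_{i+1}^j$ if $j<k$, and $\infty$ otherwise. By (1) and backward induction, the equilibrium thresholds are exactly the $t_i^j$. Thus the same agents buy as in the optimal private sale, and each pays at least $1-w(k)$ times her price there. The revenue is at least $(1-w(k))V_k=B$. $\blacksquare$

**Proof of Theorem 5.1.** Use the prices of Lemma 5.3 if $B\ge m/4$, and the price $m/2$ otherwise. By Lemmas 5.3 and 3.3, this earns at least $\max\{B,m/4\}$. Lemma 5.2 gives the ratio. $\blacksquare$

## A Irregular distributions

For irregular distributions, [5] starts from prophet-inequality prices for a private good (see [3]). Our proof used regularity only to obtain (4), so it is enough to replace $m$ by a number for which (4) holds by definition.

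Let the $F_i$ be atomless, with finite monopoly revenues. (If one of these revenues is infinite, so is $\mathrm{OPT}$.) The function
$$H(y)=\sum_i\max_{t\ge y}\ t\big(1-F_i(t)\big)$$
is continuous and non-increasing, and $H(0)>0$. So $H(\lambda)=\lambda$ for some $\lambda>0$. Let $t_i\ge\lambda$ attain the $i$-th maximum in $H(\lambda)$.

**Theorem A.1.** *In either sale model, and in every equilibrium, the prices $p_i=t_i/2$ give a 4-approximation for full externalities. For status-based externalities, posting these prices if $W<\lambda/4$, and the private prices otherwise, gives a 5-approximation.*

**Proof.** For every $\mathbf T$,
$$\sum_{i:\,T_i\ge\lambda}T_i\big(1-F_i(T_i)\big)\le H(\lambda)=\lambda.$$
This is (4) with $\lambda$ in place of $m$, so the last paragraph of the proof of Lemma 3.2 gives $\Phi(\mathbf T)\le\lambda$.

We claim that the prices $t_i/2$ earn at least $\lambda/4$, for arbitrary externality functions.

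*Case 1: $Q\le1/2$.* Somebody buys with probability at least $1/2$, and every price is at least $\lambda/2$.

*Case 2: $Q>1/2$.* By (1) and (2), $T_i\le t_i$ for every $i$. Each agent sees the empty history with probability at least $Q$. The revenue is therefore at least
$$Q\sum_i\frac{t_i}{2}\big(1-F_i(t_i)\big)=\frac{Q\lambda}{2}\ge\frac\lambda4 .$$

Together with (3), this proves the first statement. The second follows from the proof of Theorem 4.2, with these two bounds in place of Lemmas 3.2 and 3.3. $\blacksquare$
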